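# Sharp asymptotics of the separation modulus for unitarily invariant norms

Claude

*Autonomous unpublished manuscript*

**Abstract:** The separation modulus of a normed space is the smallest constant σ for which the space can be randomly cut into pieces of diameter at most one, so that any two points are separated with probability at most σ times their distance. For unitarily invariant norms on n × n matrices, Gunes and Naor evaluated it up to universal constant factors. We evaluate it up to a factor 1 + o(1), uniformly over all such norms. It is equivalent to $4r\sqrt{\lambda/(\pi N)}$, where N is the real dimension, r is the Euclidean radius of the unit ball and λ is its first Dirichlet eigenvalue. This gives explicit constants for all complex Schatten classes, for instance $\sqrt{8\pi/3}\,n$ for the operator norm. The same formula holds for $\ell_p^n$ with 2 < p ≤ ∞. The lower bounds rest on a dimension-free estimate of the probability that a Gaussian step stays in a cell of a partition.

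**AMS subject classifications:** 46B85, 60D05, 49Q20.
**Keywords and phrases:** Random partition, separation modulus, unitarily invariant norm, Dirichlet eigenvalue, Gaussian multi-bubble theorem.

## 1. Introduction

Let $X=(\mathbb R^N,\|\cdot\|)$ be a normed space. A random partition of a subset of X is *σ-separating* if its cells have diameter at most 1 and, for all x and y in the subset,

$$\mathbb P(x\text{ and }y\text{ lie in different cells})\leqslant\sigma\|x-y\| .$$

The *separation modulus* SEP(X) is the infimum of the σ such that every finite subset of X has a σ-separating random partition. The partitions that we construct are defined on the whole space, so our results also hold if one requires this in the definition.

We denote by $|\cdot|$ the Euclidean norm, by B the open unit ball of X and by $r=\sup_{x\in B}|x|$ its Euclidean radius. For a bounded open set Ω,

$$\lambda(\Omega)=\inf_{u\in H_0^1(\Omega)}\frac{\int|\nabla u|^2}{\int u^2}$$

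is its first Dirichlet eigenvalue, and we write λ = λ(B). Our aim is to show that, for large families of spaces, SEP(X) is asymptotically equal to

$$\mathcal S(X)=4r\sqrt{\frac{\lambda}{\pi N}} . \tag{1.1}$$

Separating partitions were introduced by Bartal [5]. They are a basic tool in approximation algorithms and metric embeddings, and Lee and Naor [11] showed that they control the extension of Lipschitz maps. Their study in normed spaces began with Peleg and Reshef [18] and with Charikar *et al.* [7]. Naor [16] related the problem to the Dirichlet eigenvalue and proved that $\mathrm{SEP}(\ell_p^n)$ has order $n^{\max(1/2,1/p)}$. He also evaluated the modulus of unitarily invariant norms up to a factor of order $\sqrt{\log n}$. Gunes and Naor [9] removed this factor. Their results show that SEP(X)/𝒮(X) lies between two universal constants for every unitarily invariant norm. To our knowledge, this is the best published estimate. We prove that the ratio tends to 1.

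For the upper bound, we sample cell centers from the square of a Dirichlet eigenfunction. This idea goes back to Kindler *et al.* [10] and to Alon and Klartag [1]. We couple the samples by the Poisson rule studied in [3], [12] and [15]. In our setting, this rule saves a factor √2 over rejection sampling.

The main work is to show that no partition does better, and there are two obstacles. First, an isoperimetric inequality applied to each cell separately misses a factor √2. We recover it from the Gaussian multi-bubble theorem of Milman and Neeman [14]. Second, that theorem concerns Euclidean surface area, whereas the modulus counts crossings in the directions where B is longest. For the nuclear norm these directions have rank one, and the two quantities are not proportional. We therefore apply the theorem along random, possibly very degenerate, Gaussian vectors. We then restore isotropy by adding many independent copies of these vectors.

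Section 2 states the results and section 3 gives some values of the constants. The proofs are in section 4, apart from three lemmas collected in section 5.

## 2. Main results

Throughout, Z is a standard Gaussian vector of the Euclidean space under consideration. The letters c and C denote positive constants that may change from line to line.

### 2.1. Two bounds for partitions

We start with the construction.

**Proposition 1.** *Let $u\in H_0^1(B/2)$ with $\int u^2=1$. Let ζ and ζ′ be two independent copies of $2\nabla u(\xi)/u(\xi)$, where ξ has density $u^2$. There is a random partition of X into sets of diameter at most 1 that separates any x and y with probability at most*

$$\tfrac12\,\mathbb E\,|\langle\zeta-\zeta',x-y\rangle| .$$

For lower bounds we use deterministic partitions. Take a cube $Q=[0,R)^N$ and partition it, up to a null set, into countably many sets K whose perimeters in $\mathbb R^N$ have a finite sum. These sets and their translates by $R\mathbb Z^N$ form a *periodic partition*. For a seminorm φ, put

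$$\Pi[\varphi]=\frac1{2|Q|}\sum_{K\subset Q}\int_{\partial^*K}\varphi(\nu)\,d\mathcal H^{N-1},$$

where ν is the unit normal to the reduced boundary. For a linear map L of $\mathbb R^N$, we write Π(L) for the value at $\varphi(\nu)=|L^T\nu|$. We denote by col(L) the probability that x and x + LZ lie in the same cell, where x is uniform on Q and independent of Z.

**Proposition 2.** *For every η > 0 there is $c_\eta>0$ such that, in every dimension, for every periodic partition and every L,*

$$\mathrm{col}(L)\geqslant c_\eta\exp\left(-\frac{1+\eta}{4}\,\Pi(L)^2\right).$$

### 2.2. Unitarily invariant norms

Let 𝔽 be ℝ or ℂ. We equip $M_n(\mathbb F)$ with the scalar product $\langle A,A'\rangle=\operatorname{Re}\operatorname{tr}(A^*A')$, so that $N=n^2$ or $N=2n^2$. In the real case, "unitary" means orthogonal. A norm is *unitarily invariant* if ‖UAV‖ = ‖A‖ for all unitary U and V.

**Theorem 3.** *There is a sequence $\epsilon_n\to0$ such that every unitarily invariant normed space $X=(M_n(\mathbb F),\|\cdot\|)$ satisfies*

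$$(1-\epsilon_n)\,\mathcal S(X)\leqslant\mathrm{SEP}(X)\leqslant(1+\epsilon_n)\,\mathcal S(X).$$

The Schatten class $S_p^n$ is $M_n(\mathbb C)$ with the $\ell_p$ norm of the singular values. For these spaces the eigenvalue can be computed.

**Corollary 4.** *For every fixed 1 ≤ p ≤ ∞,*

$$\mathrm{SEP}(S_p^n)\sim a_p\,n^{\max(1,\,1/2+1/p)},$$

*where $a_\infty=\sqrt{8\pi/3}$ and, for p < ∞,*

$$a_p=\frac1{\beta_p}\sqrt{\frac{8\pi p}{3p+2}}\left(\frac2{3p+2}\right)^{1/p},\qquad\beta_p=\int_0^1\sqrt{1-x^p}\,dx .$$

### 2.3. The spaces $\ell_p^n$

For a probability density f on ℝ, let $I(f)=\int f'^2/f$ be its Fisher information. Let $J_p$ be the infimum of I(f) under the constraint $\int|x|^pf\leqslant1$. For p = ∞ the constraint is that f is supported in [−1, 1], and $J_\infty=\pi^2$.

**Theorem 5.** *For every fixed 2 < p ≤ ∞,*

$$\mathrm{SEP}(\ell_p^n)\sim\mathcal S(\ell_p^n)\sim2\sqrt{J_p\,n/\pi}.$$

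We do not determine the constant for $\ell_p^n$ with p < 2. The longest directions of the ball are then the coordinate axes, along which no central limit theorem is available. Theorem 3 has no such restriction.

## 3. Numerical values

The table below evaluates the formula of corollary 4.

| p | 1 | 2 | 4 | ∞ |
|---|---|---|---|---|
| Order of $\mathrm{SEP}(S_p^n)$ | $n^{3/2}$ | n | n | n |
| $a_p$ | 1.345 | 1.596 | 1.885 | 2.894 |

Table 1: Leading constants for the complex Schatten classes

For finite p, let $E_p$ be the lowest eigenvalue of $-d^2/dx^2+|x|^p$ on ℝ. Writing $f=u^2$ and optimizing over dilations gives

$$J_p=\frac{4pE_p}{p+2}\left(\frac{2E_p}{p+2}\right)^{2/p}.$$

With $E_4\approx1.06036$, the limit of $\mathrm{SEP}(\ell_4^n)/\sqrt n$ is about 1.463. For $\ell_\infty^n$ the limit is $2\sqrt\pi$.

## 4. Proofs

We write $T_L$ for convolution with the law of LZ. Its Fourier multiplier is $\exp(-|L^T\xi|^2/2)$. Hence, for $g\in L^2$,

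$$\langle g,T_Lg\rangle\ \text{ is a nonincreasing function of the covariance }LL^T. \tag{4.1}$$

We denote by $\bar\Phi$ the standard Gaussian tail function and put $\psi(t)=\max(0,\bar\Phi^{-1}(t))$, with the convention 0·ψ(0) = 0.

### 4.1. Proof of proposition 1

Let $F=u^2$ and $F_x=F(x-\cdot)$. Take a Poisson process $(z_i,t_i)$ with Lebesgue intensity on $\mathbb R^N\times(0,\infty)$, and assign x to the index i that minimizes $t_i/F_x(z_i)$. For fixed x, the finite values of these ratios form a Poisson process of rate 1, so the index is almost surely well defined. Points for which it is not defined become singletons. The cell of index i lies in $z_i+B/2$, so its diameter is at most 1.

Fix x and y, and put v = x − y. By Mecke's formula, the two points receive the same index with probability

$$\int_{F_xF_y>0}\int_0^\infty\exp\left(-t\int\max\left\{\frac{F_x(z')}{F_x(z)},\frac{F_y(z')}{F_y(z)}\right\}dz'\right)dt\,dz=\int\frac{F_xF_y}{m+e},$$

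where

$$m=\frac{F_x+F_y}2,\qquad e(z)=\frac12\int|F_x(z')F_y(z)-F_y(z')F_x(z)|\,dz' .$$

This is the collision formula of [15]. Since $F_xF_y\leqslant m^2$, on the set {m > 0} we have

$$\frac{F_xF_y}{m+e}\geqslant\frac{F_xF_y}{m}-e\geqslant m-\left(\sqrt{F_x}-\sqrt{F_y}\right)^2-e .$$

The integral of m is 1, and that of the square is at most $|v|^2\int|\nabla u|^2$. Moreover, 2∫e is the $L^1$ distance between F ⊗ F and its translate by (v, −v). It is therefore at most

$$\|\partial_{(v,-v)}(F\otimes F)\|_1=\mathbb E|\langle\zeta-\zeta',v\rangle| .$$

So the separation probability is at most $\frac12\mathbb E|\langle\zeta-\zeta',v\rangle|+|v|^2\int|\nabla u|^2$. Cut the segment [x, y] into j equal parts, apply the union bound and let j → ∞. The quadratic term disappears. □

### 4.2. Proof of proposition 2

The cells are bounded, so Π(L) > 0 unless L = 0, which is a trivial case. We normalize $\Pi(L)=1/\sqrt2$ and bound col(tL) for all t > 0. Let s be a large number depending only on η. For each cell K, put $f_K=T_{sL}\mathbb 1_K$. For a family of functions indexed by the cells, we write

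$$[g]=\frac1{|Q|}\sum_{K\subset Q}\int_{\mathbb R^N}g_K .$$

In particular, [f] = 1.

For each y, the sets $\{z:y+sLz\in K\}$ have Gaussian measures $f_K(y)$. For almost every y they partition Gaussian space, up to a null set, as K runs over all the cells. Their Gaussian perimeters satisfy

$$\int_{\mathbb R^N}P_\gamma(\{z:y+sLz\in K\})\,dy\leqslant s\int_{\partial^*K}|L^T\nu|\,d\mathcal H^{N-1}.$$

For a smooth function in place of $\mathbb 1_K$, this is an equality by Fubini's theorem. The inequality follows by mollification, lower semicontinuity and Fatou's lemma. We apply lemma 7 and average over y ∈ Q to get

$$[f\psi(f)]\leqslant s+3 . \tag{4.2}$$

Next, $sL^T\nabla f_K(y)=\mathbb E[Z\,\mathbb 1_{y+sLZ\in K}]$. Among sets of given Gaussian measure, half-spaces maximize the length of this vector (compare [4]). The Gaussian density at b ≥ 0 is at most $(1+b)\bar\Phi(b)$, and it is always less than 1/2. Thus

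$$s\,|L^T\nabla f_K|\leqslant(1+\psi(f_K))f_K . \tag{4.3}$$

Put $G(b)=[f\,\mathbb 1_{\psi(f)\leqslant b}]\leqslant1$. For s ≥ 3/η, Markov's inequality and (4.2) give $G((1+\eta)^2s)\geqslant\eta/(1+\eta)$. Hence there is a positive integer j, bounded in terms of η alone, such that $b=(1+\eta)^2s+j$ satisfies

$$G(b)\leqslant(1+\eta)\,G(b-1).$$

Let $\delta=\bar\Phi(b)$ and $u_K=(\sqrt{f_K}-\sqrt\delta)_+$. Where $\psi(f_K)\leqslant b-1$, we have $f_K\geqslant e^{b-1}\delta$. So, for s large enough,

$$[u^2]\geqslant\frac{G(b-1)}{1+\eta}\geqslant\frac\eta{(1+\eta)^2}.$$

By (4.3), again for s large enough,

$$[|L^T\nabla u|^2]\leqslant\frac{(1+b)^2}{4s^2}\,G(b)\leqslant\frac{(1+\eta)^7}4\,[u^2].$$

We now use (4.1), then $f_K\geqslant\sqrt\delta\,u_K$, and finally Jensen's inequality on the Fourier side:

$$\begin{aligned}
\mathrm{col}(tL)&\geqslant\mathrm{col}\big(\sqrt{t^2+2s^2}\,L\big)=[f\,T_{tL}f]\geqslant\delta\,[u\,T_{tL}u]\\
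&\geqslant\delta\,[u^2]\exp\left(-\frac{t^2}2\,\frac{[|L^T\nabla u|^2]}{[u^2]}\right)\geqslant c_\eta\exp\left(-(1+\eta)^7\,\frac{t^2}8\right).
\end{aligned}$$

Since $t^2/8=\Pi(tL)^2/4$, a change of η ends the proof. □

### 4.3. Proof of theorem 3

The lower bound is a case of a more general result. In its statement all objects depend on an index n, and $P_H$ is the orthogonal projection on a subspace H. The eigenvalue λ(B ∩ H) is computed in H.

**Theorem 6.** *Consider a sequence of normed spaces X, random linear maps L and numbers θ > 0. Suppose that for every ε ∈ (0, 1/2) there is a sequence of positive integers k with the following two properties.*

*(i) Let $L_1,\dots,L_k$ be independent copies of L. Outside an event whose probability $p_n$ satisfies $k^{-1}\log p_n\to-\infty$, there is a subspace H such that*

$$\sum_{j=1}^kL_jL_j^T\succeq(1-\epsilon)k\theta\,P_H\qquad\text{and}\qquad\lambda(B\cap H)\geqslant(1-\epsilon)\lambda .$$

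*(ii) For every δ > 0, $k^{-1}\log\mathbb P\big(\|Z\|>\delta\sqrt{\lambda/k}\big)\to-\infty$.*

*Then, for any periodic partitions with cells of diameter at most 1,*

$$\liminf_{n\to\infty}\frac{\mathbb E\,\Pi(L)}{\sqrt{8\theta\lambda}}\geqslant1 .$$

We first deduce theorem 3. It is enough to treat an arbitrary sequence of unitarily invariant norms, and we may assume that ‖I‖ = 1. Then B contains the unit ball $B_{op}$ of the operator norm. We use two known results. Gunes and Naor [9] proved, over both fields, that

$$cn^3\leqslant\lambda\leqslant\lambda(B_{op})\leqslant Cn^3 . \tag{4.4}$$

Let U and V be independent Haar unitary matrices. The variable ⟨U, A⟩ is centered with variance $n|A|^2/N$. Meckes [13] proved that its law is within C/n in total variation of the Gaussian law with the same variance, for every A. A maximal coupling and the Cauchy–Schwarz inequality then give, uniformly in A,

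$$\mathbb E|\langle U,A\rangle|=(1+o(1))\sqrt{\frac{2n}{\pi N}}\;|A| . \tag{4.5}$$

*Upper bound.* Apply proposition 1 to the positive first eigenfunction u of B/2. It is unique, hence invariant under multiplication by unitary matrices on both sides. The law of W = ζ − ζ′ has the same invariance. We have 𝔼ζ = 0 and $\mathbb E|\zeta|^2=4\lambda(B/2)=16\lambda$. It follows that

$$\mathbb E\langle W,v\rangle^2=\mathbb E\langle UWV,v\rangle^2=\frac{32\lambda|v|^2}N .$$

Apply (4.5) to $\langle UW,v\rangle=\langle U,vW^*\rangle$ conditionally on W, and then use Jensen's inequality:

$$\tfrac12\mathbb E|\langle W,v\rangle|\leqslant\frac{1+o(1)}2\sqrt{\frac2\pi}\sqrt{\frac{32\lambda}N}\,|v|\leqslant(1+o(1))\,\mathcal S(X)\,\|v\| .$$

*Lower bound.* Choose $v_0$ with $\|v_0\|=1$ and $|v_0|=r$, and define

$$LA=Av_0V/r,\qquad\theta=1/n .$$

Lemma 8, applied to the random vector $Uv_0V$, gives a periodic partition with

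$$\Pi\big[\nu\mapsto\mathbb E|\langle\nu,Uv_0V\rangle|\big]\leqslant(1+o(1))\,\mathrm{SEP}(X).$$

Since $\langle\nu,Uv_0V\rangle=r\langle U,L^T\nu\rangle$, formula (4.5) turns this into

$$r\sqrt{\frac{2n}{\pi N}}\;\mathbb E\,\Pi(L)\leqslant(1+o(1))\,\mathrm{SEP}(X).$$

Theorem 6 bounds the left side from below by (1 − o(1))𝒮(X). It remains to check its hypotheses. We take k = Mn, where M is a large integer depending on ε.

Property (ii) follows from (4.4) and $\|Z\|\leqslant\|Z\|_{op}$. Indeed, for each δ > 0 and n large, Gaussian concentration gives $\mathbb P(\|Z\|_{op}>\delta n)\leqslant e^{-c\delta^2n^2}$.

For (i), note that $LL^T$ is right multiplication by $Y=V^*v_0^*v_0V/r^2$. This matrix is a fixed convex combination of matrices $bb^*$, where each b is uniform on the unit sphere of $\mathbb F^n$. Let ε′ > 0 and d = ⌈ε′n⌉, and let R be an orthogonal projection of $\mathbb F^n$ of rank d. The function $b\mapsto|Rb|^2$ is 2-Lipschitz with mean d/n. Concentration on the sphere and convexity of the exponential give

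$$\mathbb E\exp\big(x(\operatorname{tr}RY-d/n)\big)\leqslant\exp(Cx^2/n),\qquad x\in\mathbb R .$$

For the sum Σ of k independent copies of Y, we obtain

$$\mathbb P\big(\operatorname{tr}R\Sigma\leqslant(1-\epsilon/2)Md\big)\leqslant\exp(-c\,\epsilon^2\epsilon'^2Mn^2). \tag{4.6}$$

The projections of rank d have an (εε′/2)-net, in operator norm, with at most $(C/\epsilon\epsilon')^{2n^2}$ elements. Suppose that Σ has d eigenvalues below (1 − ε)M. Since tr Σ = Mn, the event in (4.6) then occurs for some element of the net. For M large, this has probability at most $e^{-n^2}$.

Otherwise, Σ ⪰ (1 − ε)MP for a projection P of rank n − d. As M = kθ, this is the first inequality in (i), with H = {A : AP = A}.

We now estimate λ(B ∩ H). Let u be the first eigenfunction of $B_{op}$, with $\int u^2=1$. Its invariance gives

$$\int|P_{H^\perp}\nabla u|^2=\frac dn\,\lambda(B_{op}).$$

Every slice of $B_{op}$ parallel to $H^\perp$ projects into $B_{op}\cap H^\perp$. So the left side is at least $\lambda(B_{op}\cap H^\perp)$. By (4.4), this eigenvalue is at most Cε′λ for n large.

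For δ ∈ (0, 1), the ball B contains the orthogonal product of (1 − δ)(B ∩ H) and $\delta(B_{op}\cap H^\perp)$. Therefore

$$\lambda\leqslant\frac{\lambda(B\cap H)}{(1-\delta)^2}+\frac{C\epsilon'\lambda}{\delta^2}.$$

We take δ = ε/4, then ε′ small, then M large. This proves (i), and theorem 3 follows. □

*Proof of theorem 6.* Suppose that $\mathbb E\Pi(L)\leqslant\alpha\sqrt{8\theta\lambda}$ along a subsequence, with α < 1. Choose η and β with $(1+\eta)^3\alpha^2<\beta<1$. Let a be a large constant and $t^2=a/(2\theta\lambda)$.

With probability at least η/(1 + η), we have $\Pi(L)\leqslant(1+\eta)\alpha\sqrt{8\theta\lambda}$. If a is large enough, proposition 2 gives

$$\mathbb E\,\mathrm{col}(tL)\geqslant\frac{\eta\,c_\eta}{1+\eta}\,e^{-(1+\eta)^3\alpha^2a}>2e^{-\beta a}.$$

The left side is a weighted average over the cells. So for some cell K, the function $g=\mathbb 1_K/\sqrt{|K|}$ satisfies $\langle g,\bar Tg\rangle\geqslant2e^{-\beta a}$, where $\bar T=\mathbb E\,T_{tL}$.

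Fix ε, take the corresponding k and put κ = βak, which we may assume to be at least 1. The operator $\bar T$ is positive semidefinite, so Jensen's inequality gives

$$\mathbb E\,\langle g,T_{tL_1}\cdots T_{tL_k}\,g\rangle=\langle g,\bar T^kg\rangle\geqslant2e^{-\kappa}.$$

(A similar use of log-convexity appears in the lower bounds for hashing of [17].) The random variable on the left is at most 1, and $p_n<e^{-\kappa}$ for n large. Hence it is at least $e^{-\kappa}$ for some outcome at which the conclusion of (i) holds. By (4.1),

$$\langle g,T_{\tau P_H}\,g\rangle\geqslant e^{-\kappa},\qquad\tau^2=(1-\epsilon)k\theta t^2=\frac{(1-\epsilon)ak}{2\lambda}.$$

By Fubini's theorem, the same inequality holds in H for the normalized indicator of some slice of K parallel to H. This slice has diameter at most 1. Anderson's inequality and (ii) give, for n large,

$$\mathbb P(\tau\|P_HZ\|>\epsilon)\leqslant\mathbb P(\tau\|Z\|>\epsilon)\leqslant\epsilon e^{-\kappa}.$$

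Lemma 9 now yields $\tau^2\lambda(B\cap H)\leqslant(1+C\epsilon)\kappa/2$. It follows that $(1-\epsilon)^2\leqslant(1+C\epsilon)\beta$, which is false for ε small. □

### 4.4. Proof of corollary 4

Here $N=2n^2$ and $r=\max(1,n^{1/2-1/p})$. By theorem 3, it is enough to prove that

$$\lambda(n^{1/p}B)\sim\Lambda_pn^3,\qquad\Lambda_p=\pi a_p^2/8 .$$

In the Rayleigh quotient we may restrict to functions u of the singular values $s_i$. In these coordinates, Lebesgue measure is proportional to $D^2\prod s_i\,ds_i$, where $D=\prod_{i<j}(s_i^2-s_j^2)$, and $|\nabla u|^2=\sum(\partial_iu)^2$.

Write $s_i=|x_i|$ with $x_i\in\mathbb R^2$. The polynomial D is harmonic on $\mathbb R^{2n}$, because its Laplacian is an antisymmetric polynomial in the $s_i^2$ of smaller degree. So w = Du satisfies $\int|\nabla w|^2=\int|\nabla u|^2D^2$. Thus $\lambda(n^{1/p}B)$ is the infimum of the Rayleigh quotient over the functions w that are antisymmetric, radial in each $x_i$ and supported in $\{\|s\|_p<n^{1/p}\}$.

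The i-th radial Dirichlet eigenvalue of a disc of radius h, or of an annulus of width h, is equivalent to $(\pi i/h)^2$ as i → ∞. For p = ∞, the infimum is the sum of the first n radial eigenvalues of the unit disc. It is equivalent to $\pi^2n^3/3$, as required.

Let p < ∞, and let ρ be a continuous, compactly supported probability density on [0, ∞) with $\int x^p\rho<1$. Cut the plane into a disc and concentric annuli of width h. In the j-th region take the first $n_j$ radial Dirichlet eigenfunctions, where $\sum n_j=n$ and $n_j/n\to\int_{(j-1)h}^{jh}\rho$. For h small and n large, the Slater determinant of these n functions is admissible. Its Rayleigh quotient is

$$(1+o(1))\sum_j\frac{\pi^2n_j^3}{3h^2}\leqslant(1+o(1))\,\frac{\pi^2n^3}3\int\rho^3 .$$

Take ρ proportional to $(1-(x/R)^p)_+^{1/2}$ and let $R^p$ increase to (3p + 2)/2. The coefficient of $n^3$ tends to

$$\frac{\pi^2}{\beta_p^2}\,\frac p{3p+2}\left(\frac2{3p+2}\right)^{2/p}=\Lambda_p .$$

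Conversely, let $e_i$ be the radial eigenvalues of $-\Delta+|x|^p$ on $\mathbb R^2$. The Bohr–Sommerfeld formula (see [19]) gives $e_i\sim(\pi i/\beta_p)^{2p/(p+2)}$. For μ > 0, the potential $\mu n^2(\sum|x_i|^p-n)$ is nonpositive on the support of w. Adding it and using antisymmetry, we get

$$\lambda(n^{1/p}B)\geqslant(\mu n^2)^{\frac2{p+2}}\sum_{i\leqslant n}e_i-\mu n^3=n^3\left(\frac{p+2}{3p+2}\Big(\frac\pi{\beta_p}\Big)^{\frac{2p}{p+2}}\mu^{\frac2{p+2}}-\mu+o(1)\right).$$

The choice $\mu=2\Lambda_p/p$ gives $(\Lambda_p+o(1))n^3$. □

### 4.5. Proof of theorem 5

We use the Berry–Esseen bound in Wasserstein distance (see [8]). If the $D_i$ are i.i.d. and centered, with variance $\sigma^2$ and a finite third moment, it gives

$$\Big|\,\mathbb E\big|\textstyle\sum v_iD_i\big|-\sqrt{2/\pi}\,\sigma|v|\,\Big|\leqslant C\|v\|_\infty, \tag{4.7}$$

where C depends only on the law of $D_1$.

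*Upper bound.* Fix η > 0 and put $R=n^{1/p}$. For p < ∞, choose f with $I(f)\leqslant J_p+\eta$ and $\int|x|^pf<1$, such that f′/f has a finite third moment under f. Convolving a nearly optimal density with a narrow Gaussian achieves this. Let χ be a Lipschitz function of $\|x\|_p/R$, with values in [0, 1], that equals 1 up to a level strictly between $(\int|x|^pf)^{1/p}$ and 1 and vanishes from 1 on. For p = ∞, take χ = 1 and f proportional to $\cos^{2+\eta'}(\pi x/2)$ on [−1, 1], with η′ > 0 small.

The function $u=\chi\prod\sqrt{f(x_i)}$ belongs to $H_0^1(RB)$, and $\int u^2\to1$ by the law of large numbers. Moreover, $|\partial_v\chi|\leqslant C\|v\|_p/R$. After normalizing and rescaling u, proposition 1 gives

$$\mathrm{SEP}(\ell_p^n)\leqslant(1+o(1))\sup_{\|v\|_p=R}\mathbb E\big|\textstyle\sum v_iD_i\big|+C,$$

where each $D_i$ is the difference of two independent copies of f′/f under f. Its variance is 2I(f).

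If $\|v\|_p=R$, then $|v|\leqslant\sqrt n$. Since p > 2, the entries of v larger than $n^{1/4}$ in absolute value form a vector of Euclidean norm $o(\sqrt n)$. We bound their contribution in $L^2$ and apply (4.7) to the other entries. We obtain

$$\mathrm{SEP}(\ell_p^n)\leqslant(2+o(1))\sqrt{(J_p+\eta)\,n/\pi}.$$

*The eigenvalue.* The same function u shows that $4\lambda\leqslant(J_p+\eta+o(1))\,n^{1+2/p}$. Conversely, let $w\in H_0^1(B)$ with $\int w^2=1$, and let $m_i$ be the $L^p$ norm of $x_i$ under the density $w^2$. The i-th marginal has Fisher information at most $4\int(\partial_iw)^2$, and $\|m\|_p\leqslant1$. So

$$4\int|\nabla w|^2\geqslant J_p\sum m_i^{-2}\geqslant J_p\,n^{1+2/p}.$$

Thus

$$4\lambda\sim J_p\,n^{1+2/p}, \tag{4.8}$$

which gives the second equivalence of the theorem.

*Lower bound.* Let ω be uniform on $\{-1,1\}^n$. Fix θ ∈ (0, 1), and let L be the projection that keeps each coordinate independently with probability θ. Write a unit vector as ν = ν′ + ν″, where ν′ contains the entries of absolute value at most $\theta^{1/4}$. Then $\|\nu''\|_1\leqslant\theta^{-1/4}$, so

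$$\mathbb E|L\nu|\leqslant\sqrt\theta\,|\nu'|+\theta\|\nu''\|_1\leqslant\sqrt\theta\,\big(|\nu'|+\theta^{1/4}\big).$$

By Jensen's inequality and (4.7),

$$\mathbb E|\langle\nu,\omega\rangle|\geqslant\mathbb E|\langle\nu',\omega\rangle|\geqslant\sqrt{2/\pi}\,|\nu'|-C\theta^{1/4}.$$

Also 𝔼|⟨ν, ω⟩| ≥ c by Khintchine's inequality. Hence

$$\mathbb E|L\nu|\leqslant\sqrt\theta\,\big(\sqrt{\pi/2}+C\theta^{1/4}\big)\,\mathbb E|\langle\nu,\omega\rangle| .$$

Lemma 8, applied to ω, then gives a periodic partition with

$$\mathbb E\,\Pi(L)\leqslant(1+o(1))\sqrt\theta\,\big(\sqrt{\pi/2}+C\theta^{1/4}\big)\,n^{1/p}\,\mathrm{SEP}(\ell_p^n). \tag{4.9}$$

Theorem 6 applies with k a large constant. Indeed, with probability tending to 1, all but εn/4 coordinates are kept at least (1 − ε)kθ times. Their span H satisfies (i), by (4.8). Property (ii) holds because $\mathbb E\|Z\|_p=o(\sqrt\lambda)$.

The left side of (4.9) is therefore at least $(1-o(1))\sqrt{2\theta J_p\,n^{1+2/p}}$. Let n → ∞ and then θ → 0 to conclude. □

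## 5. Technical results

We denote by $P_\gamma$ the Gaussian perimeter.

**Lemma 7.** *Let $(\Omega_i)$ be a countable measurable partition of $\mathbb R^m$, with Gaussian measures $p_i$ and total perimeter $P=\frac12\sum P_\gamma(\Omega_i)$. Then*

$$\sum_ip_i\,\psi(p_i)\leqslant\sqrt2\,P+3 .$$

*Proof.* Merging cells does not increase P, and the terms on the left are nonnegative. So we may assume that there are finitely many cells, say q ≥ 2, all of positive measure. Adding coordinates, we may also assume that m ≥ q.

The Gaussian multi-bubble theorem [14] states that, for q ≤ m + 1 and prescribed measures, the total perimeter is minimized by the Voronoi cells of q equidistant points. Up to a rotation, these are the sets on which $z_i+h_i$ is the largest of $z_1+h_1,\dots,z_q+h_q$, for suitable numbers $h_i$. It is enough to treat this partition.

Let $M=\max_i(Z_i+h_i)$, let ι be the maximizing index and put $t_i=\mathbb EM-h_i\geqslant0$. The interface between cells i and j has normal $(e_i-e_j)/\sqrt2$, so the divergence theorem gives

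$$\sqrt2\,P=\mathbb EZ_\iota=\sum_ip_it_i .$$

The Gaussian Poincaré inequality gives Var M ≤ 1, hence ℙ(M ≤ 𝔼M + 2) ≥ 3/4. By independence,

$$p_i\geqslant\mathbb P(Z_i>t_i+2)\;\mathbb P\Big(\max_{j\neq i}(Z_j+h_j)\leqslant\mathbb EM+2\Big)\geqslant\tfrac34\bar\Phi(t_i+2)\geqslant\bar\Phi(t_i+3).$$

Thus $\psi(p_i)\leqslant t_i+3$. □

**Lemma 8.** *Let v be a bounded random vector in X, let φ(ν) = 𝔼|⟨ν, v⟩| and let η > 0. There is a periodic partition with cells of diameter at most 1 such that*

$$\Pi[\varphi]\leqslant\mathrm{SEP}(X)\,\mathbb E\|v\|+\eta .$$

*Proof.* Let h be the inverse of a large integer. Round v to a nearest point of $h\mathbb Z^N$. To the law of the result, add unit masses at $he_1,\dots,he_N$. We get a finitely supported measure μ such that

$$\varphi(\nu)\leqslant\int|\langle\nu,w\rangle|\,d\mu(w),\qquad m_h:=\int\|w\|\,d\mu(w)\xrightarrow[h\to0]{}\mathbb E\|v\| .$$

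Fix σ > SEP(X) and an integer R. For t the inverse of an integer, cut $Q=[0,R)^N$ into cubes of side th. Take a σ-separating random partition of their centers and extend it to the cubes. For w in the support of μ, translation by tw preserves the grid. So some realization $(K_i^t)$ satisfies

$$\frac1{2t}\int\sum_i\big\|\mathbb 1_{K_i^t}(\cdot+tw)-\mathbb 1_{K_i^t}\big\|_1\,d\mu(w)\leqslant\sigma m_h|Q|+C_\mu R^{N-1}, \tag{5.1}$$

where the last term accounts for the boundary of Q.

The atoms $he_l$ in (5.1) bound the sum of the perimeters independently of t. Order the cells by decreasing volume. By the compactness theorem for Caccioppoli partitions [2, Theorem 4.19], along a sequence t → 0 the cells converge in measure to those of a partition $(K_i)$ of Q with finite total perimeter. After removing null sets, each $K_i$ has diameter at most 1.

The difference quotients in (5.1) converge to $\partial_w\mathbb 1_{K_i}$ as distributions. Lower semicontinuity and Fatou's lemma give $\Pi[\varphi]\leqslant\sigma m_h+C_\mu/R$. Choose σ and h first, and then R. □

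**Lemma 9.** *Let H be a Euclidean space equipped with a second norm ‖·‖, with unit ball $B_H$. Let K ⊂ H have positive measure and ‖·‖-diameter at most 1, and put $g=\mathbb 1_K/\sqrt{|K|}$. Let T be convolution with the law of τZ. Suppose that, for some κ ≥ 1 and ε ∈ (0, 1/2),*

$$\langle g,Tg\rangle\geqslant e^{-\kappa}\qquad\text{and}\qquad\mathbb P(\tau\|Z\|>\epsilon)\leqslant\epsilon e^{-\kappa}.$$

*Then $\tau^2\lambda(B_H)\leqslant(1+C\epsilon)\kappa/2$, where C is universal.*

*Proof.* Put $w=T^{1/2}g$. The function $m(t)=\langle g,T^tg\rangle$ is log-convex, with m(0) = 1 and $m(1)=\|w\|_2^2\geqslant e^{-\kappa}$. Hence −m′(1) ≤ κm(1), that is,

$$\tau\|\nabla w\|_2\leqslant\sqrt{2\kappa}\,\|w\|_2 .$$

Let d(x) be the ‖·‖-distance from x to K. On {d > ε}, only steps of norm larger than ε contribute to w. By Young's inequality,

$$\|w\,\mathbb 1_{d>\epsilon}\|_2\leqslant\mathbb P(\tau\|Z\|>\epsilon)\leqslant\epsilon\|w\|_2 .$$

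Let ℓ = sup ‖x‖/|x|. The variable ‖Z‖ dominates ℓ times the absolute value of a standard normal variable, and ℙ(τ‖Z‖ > ε) ≤ 1/2. Hence τℓ ≤ 2ε. The cutoff $\chi=\min(1,(2-d/\epsilon)_+)$ thus satisfies τ|∇χ| ≤ 2, and we obtain

$$\tau\|\nabla(\chi w)\|_2\leqslant(\sqrt{2\kappa}+2\epsilon)\|w\|_2,\qquad\|\chi w\|_2\geqslant(1-\epsilon)\|w\|_2 .$$

The function χw is compactly supported in the convex open set $\Omega=\operatorname{conv}K+3\epsilon B_H$, whose diameter is at most 1 + 6ε. Brascamp and Lieb [6] proved that the first Dirichlet eigenvalue is convex under Minkowski combinations of convex sets. Applying this to Ω and −Ω, we get

$$\frac{4\lambda(B_H)}{(1+6\epsilon)^2}\leqslant\lambda\Big(\frac{\Omega-\Omega}2\Big)\leqslant\lambda(\Omega)\leqslant\frac{(\sqrt{2\kappa}+2\epsilon)^2}{\tau^2(1-\epsilon)^2}.$$

Since κ ≥ 1, the result follows. □
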